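\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\targets}{\mathcal{B}}
\newcommand{\eah}{\mathcal{H}_{\mathrm{e.a.}}}
\newcommand{\ssm}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\textbf{A short proof of a zero--one law\\ for eventually always hitting points}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleinbock, Konstantoulas and Richter found series tests for the set of
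eventually always hitting points to be null or co-null, valid in every
shrinking target system with a long-term independence property. We give a
short, self-contained proof of their theorem. It rests on the fact that the
probability of first entering a set at time $j$ is non-increasing in $j$.
The proof also replaces the loss of $\epsilon$ in the exponent of their
convergence test by a logarithmic factor.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $T$ be a measure preserving transformation of a probability space
$(X,\mu)$, and let $\targets=\{B_1\supset B_2\supset\cdots\}$ be measurable
sets with $\mu(B_m)\to0$. The quadruple $(X,\mu,T,\targets)$ is called a
\emph{shrinking target system}. A point is \emph{eventually always hitting}
if, for every sufficiently large $m$, one of its first $m$ iterates lies in
$B_m$. Thus the set of such points is
\[
\eah(\targets)=X\ssm\limsup_{m\to\infty}E_m,
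\quad\text{where}\quad
E_m:=\{x: T^ix\notin B_m\text{ for }1\leq i\leq m\}.
\]
We are concerned with the following problem.
\begin{quote}
What do the numbers $\mu(E_m)$ tell us about the measure of $\eah(\targets)$?
\end{quote}

For independent processes this is a classical question about the growth of
partial maxima, studied by Barndorff-Nielsen \cite{BN} and settled by Klass
\cite{Kl}. In dynamics the terminology is due to Kelmer \cite{Ke}, who
considered flows on hyperbolic manifolds. Interval maps and systems with
exponential decay of correlations were treated in \cite{KKP,GP}, and Holland,
Kirsebom, Kunde and Persson \cite{HKKP} obtained an exact dichotomy for a class
of interval maps under regularity assumptions on the targets. Our subject is
the theorem of Kleinbock, Konstantoulas and Richter \cite{KKR}, which needs no
structure beyond a mixing hypothesis.

\subsection{The main result}

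Write $\Xi_{n,m}$ for the algebra generated by the sets $T^{-j}B_i$ with
$1\leq j\leq n$ and $1\leq i\leq m$. The \emph{long-term independence}
hypothesis of \cite{KKR} asks for functions $F\colon\N\to\N\cup\{0\}$ and
$\eta\colon\N\to[0,1]$ and a number $\delta>0$ such that
\begin{equation}\label{mix}
\big|\mu\big(A\cap T^{-(n+F(m))}B\big)-\mu(A)\mu(B)\big|
\leq\eta(m)\mu(A)\mu(B)
\end{equation}
whenever $1\leq n\leq m$, $A\in\Xi_{n,m}$ and $B\in\Xi_{m,m}$, and such that
\begin{equation}\label{rate}
\eta(m)\to0,\qquad
F(m)\mu(B_m)\leq w_m:=\frac{1}{(\log m)^{1+\delta}}\quad\text{for all large }m.
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.1]{KKR}}]\label{main}
Suppose that a shrinking target system $(X,\mu,T,\targets)$ satisfies
\eqref{mix} and \eqref{rate}.
\begin{enumerate}
\item[\textup{(a)}] If $\sum_m\mu(E_m)^{1-\epsilon}/m<\infty$ for some
$\epsilon>0$, then $\mu(\eah(\targets))=1$.
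\item[\textup{(b)}] If $\sum_m\mu(E_m)/m=\infty$, then $\mu(\eah(\targets))=0$.
\end{enumerate}
\end{Theorem}

Put $\varphi(r):=r\log(1+1/r)$ for $r>0$, and $\varphi(0):=0$. We prove (a)
under the assumption
\begin{equation}\label{weak}
\sum_{m=1}^\infty\frac{\varphi(\mu(E_m))}{m}<\infty .
\end{equation}
This is weaker than the assumption in (a), since
$\varphi(r)=\mathrm{O}_\epsilon(r^{1-\epsilon})$ on $(0,1]$.

\begin{Remark}
We know of no earlier proof of Theorem~\ref{main} other than that in
\cite[\S\S2--3]{KKR}. There, (a) is obtained by cutting orbits into many
blocks, proving approximate multiplicativity over the blocks, and applying a
lemma of Kelmer along a geometric sequence adapted to $\epsilon$. For (b), one
time is selected in each dyadic interval, a second decomposition into blocks
gives a correlation bound with fractional exponents, and a further lemma
removes these exponents. Here there are no subsequences, and \eqref{mix} is
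never iterated: it is applied twice in Lemma~\ref{exit} and once in
Lemma~\ref{corr}.

Several ingredients are borrowed. From \cite{KKR} we keep the use of a second
moment in (b), and the device of ignoring $F(m)$ iterates at the cost
$F(m)\mu(B_m)$. Passing to the sets $E_m\ssm E_{m+1}$ in (a) is
Barndorff-Nielsen's refinement of the Borel--Cantelli lemma \cite{BN}. The
Cauchy--Schwarz step in (b) is a weighted form of the Chung--Erd\H{o}s
inequality \cite{CE}. Lemma~\ref{mono} is the familiar concavity of hitting
time distributions; see \cite{KL,HLV}. What we add is the way it is used in
Lemmas~\ref{exit} and~\ref{corr}. Everything needed is proved below.
\end{Remark}

\section{General properties of hitting times}

Let $\tau_m(x):=\inf\{i\geq1:T^ix\in B_m\}\in\N\cup\{\infty\}$, so that
$E_m=\{\tau_m>m\}$. For $j\in\Z$ put
\[
p_m(j):=\mu(\tau_m>j),\qquad d_m(j):=\mu(\tau_m=j)=p_m(j-1)-p_m(j).
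\]
In particular $p_m(m)=\mu(E_m)$, and $p_m(j)=1$ for $j\leq0$. The sets
$\{\tau_m>j\}$ and $\{\tau_m=j\}$ belong to $\Xi_{n,m}$ whenever $j\leq n$.
Directly from the definition,
\begin{equation}\label{shift}
\tau_m(T^ix)=\tau_m(x)-i\qquad\text{if }0\leq i<\tau_m(x).
\end{equation}

\begin{Lemma}\label{mono}
We have $\mu(B_m)=d_m(1)\geq d_m(2)\geq\cdots$. Consequently,
\begin{align}
p_m(j-k)&\leq p_m(j)+k\mu(B_m)&&\text{for }j\in\Z,\ k\geq0,\label{gap}\\
p_m(m-n)&\leq p_m(m)+n/m&&\text{for }0\leq n\leq m.\label{convex}
\end{align}
\end{Lemma}

\begin{proof}
We have $\{\tau_m=1\}=T^{-1}B_m$, and \eqref{shift} gives
$\{\tau_m=j+1\}\subset T^{-1}\{\tau_m=j\}$ for $j\geq1$. The first assertion
follows because $T$ preserves $\mu$. Now $p_m(j-k)-p_m(j)$ is a sum of $k$
values of $d_m$, each at most $\mu(B_m)$. Likewise $p_m(m-n)-p_m(m)$ is the
sum of the $n$ smallest of the numbers $d_m(1),\dots,d_m(m)$, whose total is
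at most $1$.
\end{proof}

\section{Proof of the main result}

Fix $m_0\geq2$ such that $\eta(m)\leq\frac12$ and $F(m)\mu(B_m)\leq w_m$ for
all $m\geq m_0$. In the proofs of the next two lemmas $m$ is fixed, and we
write $\tau,p,d,F$ for $\tau_m,p_m,d_m,F(m)$.

\subsection{An estimate for the measure of
\texorpdfstring{$E_m\ssm E_{m+1}$}{the exit sets}}

The idea is that the rate $d(j)/p(j-1)$ at which surviving orbits enter $B_m$
is, up to a constant factor and the error $w_m$, smallest at the end of the
time interval. Summing these rates produces a logarithm.

\begin{Lemma}\label{exit}
For $m\geq m_0$ we have
$\displaystyle\mu(E_m\ssm E_{m+1})\leq\frac4m\,\varphi\big(\mu(E_m)+w_m\big)$.
\end{Lemma}

\begin{proof}
Since the targets are nested, every point of $E_m\ssm E_{m+1}$ satisfies
$m<\tau_m\leq\tau_{m+1}\leq m+1$. So it suffices to bound $d(m+1)$. Let
$r:=p(m)+w_m$. We claim that
\begin{equation}\label{hazard}
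d(m+1)\,p(j-1)\leq3r\,d(j)\qquad\text{for }1\leq j\leq m.
\end{equation}
Put $n:=m+1-j-F$, so that $n\leq m$. If $n\leq0$, then
$p(j-1)\leq p(m-F)\leq r$ by \eqref{gap}, and the claim follows from
$d(m+1)\leq d(j)$. If $n\geq1$, then \eqref{shift} gives the two inclusions
\begin{gather*}
\{\tau=m+1\}\ \subset\ \{\tau>n\}\cap T^{-(n+F)}\{\tau=j\},\\
\{\tau>n\}\cap T^{-(n+F)}\{\tau>j-1\}\ \subset\ \{\tau>m\}\cup\{n<\tau\leq n+F\}.
\end{gather*}
The last union has measure at most $r$, by \eqref{gap}. Applying \eqref{mix}
to the two intersections, we get
\[
d(m+1)\leq\tfrac32\,p(n)\,d(j)
\qquad\text{and}\qquad
\tfrac12\,p(n)\,p(j-1)\leq r.
\]
Together these prove \eqref{hazard}.

Adding $r\,d(m+1)\leq r\,d(j)$ to \eqref{hazard} and dividing by $p(j-1)+r$
yields
\[
d(m+1)\leq4r\,\frac{p(j-1)-p(j)}{p(j-1)+r}
\leq4r\int_{p(j)}^{p(j-1)}\frac{du}{u+r}.
\]
Summing over $1\leq j\leq m$, we obtain
$m\,d(m+1)\leq4r\int_0^1\frac{du}{u+r}=4\varphi(r)$.
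\end{proof}

\subsection{Correlations of the sets \texorpdfstring{$E_m$}{Em}}

\begin{Lemma}\label{corr}
For $m\geq m_0$ and $1\leq n\leq m$ we have
\[
\mu(E_n\cap E_m)\leq\big(1+\eta(m)\big)\,\mu(E_n)
\Big(\mu(E_m)+\frac nm+w_m\Big).
\]
\end{Lemma}

\begin{proof}
Let $B:=\{\tau>m-n-F\}\in\Xi_{m,m}$. Then $E_m\subset T^{-(n+F)}B$: this
follows from \eqref{shift} if $n+F<m$, and otherwise $B=X$. Since
$E_n\in\Xi_{n,m}$, hypothesis \eqref{mix} gives
$\mu(E_n\cap E_m)\leq(1+\eta(m))\mu(E_n)\mu(B)$. Finally,
$\mu(B)\leq p(m-n)+w_m\leq p(m)+n/m+w_m$ by \eqref{gap} and \eqref{convex}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of \textup{(a)}]
Assume \eqref{weak}. As $\log(1+1/r)$ is decreasing, we have
$\varphi(a+b)\leq\varphi(a)+\varphi(b)$. Moreover
$\varphi(w_m)=\mathrm{O}\big((\log m)^{-1-\delta/2}\big)$, so
$\sum_{m\geq m_0}\varphi(w_m)/m<\infty$. Hence Lemma~\ref{exit} shows that
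$\sum_m\mu(E_m\ssm E_{m+1})<\infty$. By the Borel--Cantelli lemma, almost every
point lies in only finitely many of the sets $E_m\ssm E_{m+1}$. If such a
point lies in infinitely many $E_m$, then it lies in all but finitely many.
Therefore
\[
\mu(\limsup E_m)=\mu(\liminf E_m)\leq\liminf\mu(E_m).
\]
The right-hand side is $0$ by \eqref{weak}, since $\varphi(r)\geq r\log2$ on
$[0,1]$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
For $m_0\leq M\leq N$ put
\[
Z:=\sum_{n=M}^N\frac{1_{E_n}}{n},\qquad
S:=\int Z\,d\mu=\sum_{n=M}^N\frac{\mu(E_n)}{n},\qquad
\eta_M:=\sup_{m\geq M}\eta(m).
\]
Expand $Z^2$ and apply Lemma~\ref{corr} to each pair of indices. This gives
\begin{align*}
\int Z^2\,d\mu
&\leq(1+\eta_M)\bigg(S^2+2\sum_{n=M}^N\frac{\mu(E_n)}{n}
\sum_{m\geq n}\Big(\frac n{m^2}+\frac{w_m}m\Big)\bigg)\\
&\leq(1+\eta_M)(S^2+2CS),
\end{align*}
where $C:=2+\sum_{m\geq m_0}w_m/m<\infty$. For fixed $M$ we have $S\to\infty$
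as $N\to\infty$, by assumption. So the Cauchy--Schwarz inequality yields, for
large $N$,
\[
\mu\Big(\bigcup_{n\geq M}E_n\Big)\geq\mu(Z>0)
\geq\frac{S^2}{\int Z^2\,d\mu}\geq\frac1{(1+\eta_M)(1+2C/S)}.
\]
Letting $N\to\infty$ and then $M\to\infty$, we conclude that
$\mu(\limsup E_n)=1$.
\end{proof}

\section{Independent targets and a further question}

Nothing in this section is needed for the proof above. Consider the shift on
a product space, with targets that depend on a single coordinate. Then
\eqref{mix} holds with $F=\eta=0$, and $\mu(E_m)=(1-\mu(B_m))^m$. If
$m\mu(B_m)\to\infty$ and $m\mu(B_m)^2\to0$, it follows that
\[
\frac{\varphi(\mu(E_m))}{m}\sim\mu(B_m)\,e^{-m\mu(B_m)}.
\]
In this range \eqref{weak} is therefore the Robbins--Siegmund series
criterion, which Klass \cite{Kl} showed to be necessary as well as sufficient
for $\eah(\targets)$ to have full measure. For instance, if
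\[
\mu(B_m)=\frac{\log\log m+3\log\log\log m}{m}
\]
for large $m$, then $\mu(E_m)\sim(\log m)^{-1}(\log\log m)^{-3}$. Here
\eqref{weak} holds, although neither hypothesis of Theorem~\ref{main} does.

This suggests a specific form of \cite[Question 7.1]{KKR}, which we do not
address here.

\begin{Question}
Under \eqref{mix} and \eqref{rate}, must $\eah(\targets)$ be a null set
whenever the series in \eqref{weak} diverges?
\end{Question}

\end{document}
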